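\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
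\newtheorem{remark}[lemma]{Remark}

\title[Fatighenti's non-rigid modular bundles]{An elementary approach to Fatighenti's non-rigid, modular vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fatighenti's theorem on two slope-stable, modular, non-rigid vector bundles, of ranks 6 and 15, on the Fano variety of lines of a general cubic fourfold. Both the stability and the Ext-groups are read off from one list of six pairs of integers. The proof uses neither the stability of the tautological quotient bundle nor the polystability of its tensor powers.
\end{abstract}

\maketitle

\section{Introduction}

In this note we simplify the proof of the main theorem of \cite{fat24}, which provides explicit stable modular bundles with non-trivial infinitesimal deformations on a hyperk\"ahler fourfold. Modular sheaves were introduced by O'Grady \cite{og22} as a higher-dimensional counterpart of sheaves on K3 surfaces. On a manifold $X$ of K3$^{[2]}$-type, a vector bundle $B$ of rank $r$ is modular precisely when its discriminant
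\[
\Delta(B)=c_1(B)^2-2r\ch_2(B)
\]
is a multiple of $c_2(X)$, see \cite[Remarks 1.2, 1.3]{og22}.

Let $X\subset\Gr(2,6)$ be the variety of lines of a smooth cubic fourfold, with its Pl\"ucker polarization $h$, and let $\mE$ be the restriction of the rank 4 quotient bundle. Fatighenti's examples are
\[
\mF=\W^2\mE,\qquad \mK=\W^2\mF,
\]
of ranks 6 and 15. We prove his result in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{fat24}}]\label{thm:main}
For every smooth cubic fourfold the bundles $\mF$ and $\mK$ are modular, their non-zero Ext-groups have dimensions
\[
\begin{array}{c|ccccc}
p&0&1&2&3&4\\ \hline
ext^p(\mF,\mF)&1&20&2&20&1\\
ext^p(\mK,\mK)&1&20&191&20&1
\end{array}
\]
and
\[
\W^2\Ext^1(\mK,\mK)\cong H^2(X,End^0(\mK)).
\]
Both bundles are slope-stable for all cubics in a dense Zariski open set, which contains every cubic with $\Pic(X)=\ZZ h$.
\end{theorem}

In \cite{fat24} stability is obtained in three stages. First, $\mE$ is stable by a result of O'Grady. Second, exterior powers of polystable bundles are polystable \cite[Theorem 3.2.11]{hl10}, a deep fact usually deduced from the Donaldson--Uhlenbeck--Yau theorem. Third, the Ext computation shows that $\mF$ and $\mK$ are simple. Fatighenti and Onorati \cite{fo24} treat other Schur functors of $\mE$, again through polystability and simplicity. O'Grady \cite{og24} explains $\mF$ in a different way, by deforming it to a bundle on the Hilbert square of a K3 surface; his analysis rests on the derived McKay correspondence and on Verbitsky's theory of hyperholomorphic bundles.

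Our main point is that all three stages can be dropped. By the Koszul complex and Bott's theorem, the cohomology of every Schur functor of $\mE$ is governed by six pairs of integers. A linear inequality on these pairs (Lemma \ref{lem:sections}) shows that the Pl\"ucker vector of a destabilizing subsheaf would be an invariant tensor. This is impossible, because $\mF$ and $\mK$ come from irreducible representations of $\GL_4$. Passing to the determinant of a subsheaf is the idea of Hoppe's criterion \cite{hop84}; it was combined with Bott-type vanishing, for cotangent bundles, in \cite{pw95,bcm}. The role of irreducibility is as in the theorem of Ramanan and Umemura on homogeneous bundles \cite{ram66,um78}.

For the Ext-groups our tools are those of \cite{fat24}, but the same six pairs reduce the work to a table with five rows. Modularity follows from a symmetry argument, with no formula for the Chern character of an exterior power. Exact formulae for discriminants of Schur functors can be found in \cite{fo24,dfo25}.

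\subsection*{Notation}
We work over $\CC$. The cubic lies in $\PP(V)$, with $\dim V=6$, and $0\to\mU\to V\otimes\of\to\mQ\to0$ is the tautological sequence on $\Gr(2,V)$. Thus $\mE=\mQ|_X$ and $\det\mE=\of_X(1)$. Traceless endomorphisms are denoted by $End^0$. For a rational $\GL_4$-module $W$, we write $W(\mE)$ for the bundle associated with $\mE$ and $W$. The symbol $\Sigma_\lambda$ is the Schur functor of a non-increasing sequence $\lambda$ of integers, possibly negative, and $|\lambda|$ is the sum of the entries. For $\lambda\in\ZZ^4$ we abbreviate $\mE_\lambda=\Sigma_\lambda\mE$.

Besides Bott's theorem and textbook representation theory of $\GL_n$, we use two classical facts.
\begin{enumerate}
\item[(A)] For a smooth cubic, $X$ is a hyperk\"ahler fourfold of K3$^{[2]}$-type, cut out by a regular section of $\Sym^3\mU^\vee$. In particular $h^p(\of_X)=1,0,1,0,1$ for $p=0,\dots,4$. For a very general cubic, $\Pic(X)=\ZZ h$. See \cite{bd85} and \cite[Chapter 6]{huy23}.
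\item[(B)] Slope-stability is a Zariski open condition for a vector bundle on a smooth projective family of polarized varieties \cite{mar76}. This serves only to pass from very general to general cubics.
\end{enumerate}

\section{The computation in rank six}

This section proves Theorem \ref{thm:main} for $\mF$. The auxiliary statements are phrased so that they apply to $\mK$ as well.

\begin{theorem}\label{thm:F}
The bundle $\mF$ is modular, and
\[
H^p(X,End^0(\mF))\cong
\begin{cases}
\W^3V & (p=1)\\
\det V & (p=2)\\
\W^3V\otimes\det V & (p=3)\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

We deal with modularity first.

\begin{proposition}\label{prop:modular}
For every irreducible $\GL_4$-module $W$, the bundle $W(\mE)$ is modular.
\end{proposition}

\begin{proof}
If a bundle has Chern roots $z_1,\dots,z_r$ with mean $\bar z$, its discriminant is $-r\sum(z_j-\bar z)^2$. Call the $z_j-\bar z$ the centred roots, and let $y_1,\dots,y_4$ be those of $\mE$. All the weights $w$ of $W$ have the same sum, so the centred roots of $W(\mE)$ are the linear forms $\sum w_jy_j$. Hence $\Delta(W(\mE))$ is a symmetric quadratic form in the $y_j$. As $\sum y_j=0$, it is a rational multiple of $\Delta(\mE)=-4\sum y_j^2$.

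It remains to check that $\Delta(\mE)=c_2(X)$, as in \cite[Section 2.1]{og22}. On $X$ put $u=\ch_2(\mU^\vee)=-\ch_2(\mE)$. The normal sequence gives
\[
c_2(X)=-\ch_2(T_X)=\ch_2(\Sym^3\mU^\vee)-\ch_2(\mU^\vee\otimes\mE)=(2h^2+10u)-(h^2+2u)=h^2+8u=\Delta(\mE).\qedhere
\]
\end{proof}

Everything else comes from the following six pairs $(b,b')$. Each has a \emph{level} $i$, defined by $b+b'=3i+1$:
\begin{equation}\label{pairs}
\begin{array}{c|cccccc}
(b,b')&(1,0)&(4,0)&(4,3)&(6,1)&(7,3)&(7,6)\\ \hline
i&0&1&2&2&3&4
\end{array}
\end{equation}
Given a non-increasing $\lambda\in\ZZ^4$, set
\[
A=\{\lambda_1+5,\ \lambda_2+4,\ \lambda_3+3,\ \lambda_4+2\},\qquad n(b)=\#\{a\in A : a<b\}.
\]
We call a pair in \eqref{pairs} \emph{free} if neither of its entries lies in $A$. In that case, let $\nu\in\ZZ^6$ be obtained by listing $A\cup\{b,b'\}$ in decreasing order and subtracting $\delta=(5,4,3,2,1,0)$.

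\begin{lemma}\label{lem:pairs}
There is a spectral sequence $E_1^{-i,p}\Rightarrow H^{p-i}(X,\mE_\lambda)$ in which $E_1^{-i,p}$ is the direct sum of the spaces $\Sigma_\nu V$, taken over the free pairs of level $i$ with $n(b)+n(b')=p$.
\end{lemma}

\begin{proof}
The Koszul resolution of $\of_X$ yields a spectral sequence with this abutment and with
\[
E_1^{-i,p}=H^p\bigl(\Gr(2,V),\Sigma_\lambda\mQ\otimes\W^i\Sym^3\mU\bigr).
\]
The weights of $\Sym^3\mU$ are $(3,0),(2,1),(1,2),(0,3)$. Adding them $i$ at a time, we see that $\W^i\Sym^3\mU$ equals, for $i=0,\dots,4$,
\[
\of,\qquad \Sigma_{3,0}\mU,\qquad \Sigma_{3,3}\mU\oplus\Sigma_{5,1}\mU,\qquad \Sigma_{6,3}\mU,\qquad \Sigma_{6,6}\mU.
\]
So \eqref{pairs} lists the pairs $(\beta_1+1,\beta_2)$ for the summands $\Sigma_\beta\mU$.

Bott's theorem \cite[Corollary 4.1.9]{wey03} says that $\Sigma_\lambda\mQ\otimes\Sigma_\beta\mU$ is acyclic if $(\lambda,\beta)+\delta$ has a repeated entry. Otherwise its only cohomology is $\Sigma_\nu V$, where $\nu+\delta$ is the decreasing rearrangement of this sequence, in degree equal to the number of inversions. Here the sequence consists of the elements of $A$ in decreasing order, followed by $b>b'$. It has no repetition exactly when the pair is free, and then it has $n(b)+n(b')$ inversions.
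\end{proof}

\begin{lemma}\label{lem:table}
For the following five weights, the last column lists all the non-zero cohomology groups of $\mE_\lambda$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|l}
\lambda&A&\text{free pairs}&(i,p)&\text{cohomology}\\ \hline
(1,0,0,-1)&\{6,4,3,1\}&\text{none}&&\text{none}\\
(2,0,-1,-1)&\{7,4,2,1\}&\text{none}&&\text{none}\\
(1,1,0,-2)&\{6,5,3,0\}&\text{none}&&\text{none}\\ \hline
(1,1,-1,-1)&\{6,5,2,1\}&(4,0)&(1,2)&H^1=\W^3V\\
&&(4,3)&(2,4)&H^2=\det V\\
&&(7,3)&(3,6)&H^3=\W^3V\otimes\det V\\ \hline
(2,0,0,-2)&\{7,4,3,0\}&(6,1)&(2,4)&H^2=\Sigma_{2,2,1,1,0,0}V
\end{array}
\]
\end{lemma}

\begin{proof}
Delete from \eqref{pairs} the pairs that meet $A$. What is left gives the first page of the spectral sequence, as displayed. Each term has total degree $p-i=i$. A differential lowers $i$ and raises the total degree, so all differentials vanish.
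\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Modularity is a case of Proposition \ref{prop:modular}. By Pieri's rule
\begin{equation}\label{endF}
\W^2\mE\otimes\W^2\mE^\vee\cong\of_X\oplus\mE_{1,0,0,-1}\oplus\mE_{1,1,-1,-1},
\end{equation}
and Lemma \ref{lem:table} gives the cohomology.
\end{proof}

We turn to stability. The key estimate uses nothing about the six pairs except that $b+b'=3i+1$ and $0\le b,b'\le7$.

\begin{lemma}\label{lem:sections}
If $\lambda\neq0$, $|\lambda|\le0$ and $\lambda_4\ge-3$, then $H^0(X,\mE_\lambda)=0$.
\end{lemma}

\begin{proof}
Since $\lambda$ is non-increasing, the hypotheses give
\[
\lambda_4\le-1,\qquad 3\lambda_3\le-\lambda_4\le3,\qquad 2\lambda_2\le-\lambda_3-\lambda_4\le6.
\]
Thus the three smallest elements of $A$ are at most $1$, $4$ and $7$ respectively. For $b\notin A$ it follows that $n(b)\ge1,2,3$ as soon as $b\ge1,4,7$ respectively. In particular $n(b)\ge b/3$ for every integer $b\notin A$ between $0$ and $7$. A free pair of level $i$ therefore satisfies
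\[
p=n(b)+n(b')\ge\frac{b+b'}{3}>i,
\]
and the spectral sequence of Lemma \ref{lem:pairs} has no term in total degree $0$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $W$ be an irreducible $\GL_4$-module whose weights have sum $m$. Suppose that, for $0<k<\dim W$, all the entries of all the weights of $\W^kW$ are at least $\lceil km/4\rceil-3$. Then $W(\mE)$ is slope-stable whenever $\Pic(X)=\ZZ h$, and hence for a general cubic.
\end{proposition}

\begin{proof}
We have $c_1(W(\mE))=\frac m4(\dim W)h$. Suppose that $\mG\subset W(\mE)$ is a destabilizing subsheaf of rank $k$, with $0<k<\dim W$. Then $(\W^k\mG)^{\vee\vee}\cong\of_X(d)$ for an integer $d\ge e:=\lceil km/4\rceil$. Multiplying the induced map $\of_X(d)\to\W^kW(\mE)$ by a non-zero section of $\of_X(d-e)$, we obtain
\[
0\ne s\in H^0(X,M(\mE)),\qquad M=\W^kW\otimes{\det}^{-e}.
\]
At a general point $x$, the fibre $\mG_x$ is a $k$-dimensional subspace of $W(\mE_x)$, and $s(x)$ spans the line $\W^k\mG_x\otimes(\det\mE_x)^{-e}$.

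The weights of $M$ have entries at least $-3$ and sum $km-4e\le0$. By Lemma \ref{lem:sections}, the component of $s$ along each non-trivial irreducible summand of $M$ vanishes. Hence $s(x)$ is fixed by $\GL(\mE_x)$. This group then preserves the line $\W^k\mG_x$, and so it preserves $\mG_x$, contradicting the irreducibility of $W$. The last assertion follows from (A) and (B).
\end{proof}

\begin{corollary}\label{cor:F}
Theorem \ref{thm:main} holds for $\mF$.
\end{corollary}

\begin{proof}
Take $W=\W^2\CC^4$, so that $m=2$. The weights of $\W^kW$ have non-negative entries, while $\lceil k/2\rceil-3\le0$ for $k\le5$. So Proposition \ref{prop:stable} applies. The rest is Theorem \ref{thm:F}, together with the values of $h^p(\of_X)$.
\end{proof}

\section{The example of rank fifteen}

Since $\W^2\W^2\CC^4\cong\Sigma_{2,1,1,0}\CC^4\cong\mathfrak{sl}_4\otimes\det$ is irreducible, $\mK$ is modular by Proposition \ref{prop:modular}, and
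\[
\mK\cong End^0(\mE)(1).
\]
The twist affects neither stability nor the endomorphism bundle.

\begin{lemma}\label{lem:K}
The bundle $\mK$ is slope-stable whenever $\Pic(X)=\ZZ h$, and hence for a general cubic.
\end{lemma}

\begin{proof}
Take $W=\mathfrak{sl}_4$, so that $m=0$. A weight of $\W^kW$ is a sum of distinct roots $\varepsilon_j-\varepsilon_l$. In any given position exactly three roots have entry $-1$, and the others have entry $0$ or $1$. So all entries of the weight are at least $-3$, and Proposition \ref{prop:stable} applies.
\end{proof}

\begin{theorem}\label{thm:K}
We have $H^p(X,End^0(\mK))\cong H^p(X,End^0(\mF))$ for $p\neq2$, and
\[
H^2(X,End^0(\mK))\cong\det V\oplus\Sigma_{2,2,1,1,0,0}V\cong\W^2\Ext^1(\mK,\mK).
\]
\end{theorem}

\begin{proof}
Grouping the factors of $\mE^{\otimes2}\otimes(\mE^\vee)^{\otimes2}$ in two ways gives
\[
End(\mK)\oplus\mE_{1,0,0,-1}^{\oplus2}\oplus\of_X\cong(\Sym^2\mE\oplus\W^2\mE)\otimes(\Sym^2\mE\oplus\W^2\mE)^\vee.
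\]
The right-hand side is the sum of \eqref{endF} and of three further products, which by Pieri's rule are
\begin{align*}
\Sym^2\mE\otimes\Sym^2\mE^\vee&\cong\of_X\oplus\mE_{1,0,0,-1}\oplus\mE_{2,0,0,-2},\\
\Sym^2\mE\otimes\W^2\mE^\vee&\cong\mE_{1,0,0,-1}\oplus\mE_{2,0,-1,-1},\\
\W^2\mE\otimes\Sym^2\mE^\vee&\cong\mE_{1,0,0,-1}\oplus\mE_{1,1,0,-2}.
\end{align*}
These isomorphisms come from $\GL_4$-modules, so we may cancel common summands. Up to summands which are acyclic by Lemma \ref{lem:table}, the bundle $End^0(\mK)$ is therefore $\mE_{1,1,-1,-1}\oplus\mE_{2,0,0,-2}$. The same lemma now gives its cohomology. In particular $\Ext^1(\mK,\mK)\cong\W^3V$.

Finally, the wedge product is an alternating pairing on $\W^3V$, so $\det V$ is a summand of $\W^2\W^3V$. So is $\Sigma_{2,2,1,1,0,0}V$, with highest weight vector $(v_1\wedge v_2\wedge v_3)\wedge(v_1\wedge v_2\wedge v_4)$ for a basis $v_1,\dots,v_6$ of $V$. The latter module has dimension $189$ by Weyl's formula, and $1+189=\binom{20}{2}$. Hence $\W^2\W^3V\cong\det V\oplus\Sigma_{2,2,1,1,0,0}V$.
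\end{proof}

Adding the cohomology of $\of_X$, we find $ext^p(\mK,\mK)=1,20,191,20,1$. With Lemma \ref{lem:K} and Corollary \ref{cor:F}, this completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The isomorphism in Theorem \ref{thm:K} is the one established in \cite{fat24}: the Koszul complex identifies both sides with the same representation. The Yoneda product plays no part in either proof.
\end{remark}

\end{document}
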